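\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dbar}{\overline\partial}
\newcommand{\dbarstar}{\overline\partial^*}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dc}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rea}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral stability of the Kohn-Nirenberg Laplacian]
{Spectral Stability of the Kohn-Nirenberg Laplacian:\\
a proof by change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fu, Qiu, and Zhu on the stability of
the eigenvalues of the regularized $\dbar$-Neumann Laplacian $\Box^t_q$ under
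$C^2$-perturbations of the domain. The proof uses neither elliptic regularity
nor pseudoconvexity, and it replaces the factor $t^{-(2^{n+3}-1)}$ in their
estimate by $t^{-1/2}$. We also give brief proofs of their results on the
limit $t\to0^+$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega$ be a bounded domain in $\C^n$ and let $1\le q\le n-1$. The
$\dbar$-Neumann Laplacian $\Box_q$ on $(0,q)$-forms is elliptic in $\Omega$,
but its quadratic form does not control all first derivatives up to the
boundary. Even on a strongly pseudoconvex domain, Kohn's estimate
\cite{Kohn63} gives only half a derivative. Kohn and Nirenberg \cite{KN}
restored coercivity by adding $t\|\nabla u\|^2$ to the form. The resulting
operator $\Box^t_q$, called the Kohn-Nirenberg Laplacian in \cite{FQZ}, is a
standard tool for passing from a priori estimates to regularity theorems.

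The dependence of the spectrum of $\Box_q$ on the domain was investigated by
Fu and Zhu \cite{FZ}, and the analogous question for the Kohn Laplacian by Fu,
Jacobowitz, and Zhu \cite{FJZ}. For $\Box^t_q$, Fu, Qiu, and Zhu \cite{FQZ}
proved two stability theorems, one in the parameter $t$ and one in the domain.
We reprove both in a stronger form. Write $\lambda^q_k(\Omega)$ and
$\lambda^{t,q}_k(\Omega)$ for the min-max values of $\Box_q$ and $\Box^t_q$
(see Section~\ref{sec:prelim}). We begin with the parameter.

\begin{thm}\label{thm:t}
Let $\Omega\subset\C^n$ be a bounded domain with $C^2$ boundary. As $t\to0^+$,
we have $\lambda^{t,q}_k(\Omega)\to\lambda^q_k(\Omega)$ for each $k\in\N$, and
$\Box^t_q\to\Box_q$ in the strong resolvent sense. The convergence holds in
the norm resolvent sense exactly when $\Box_q$ has compact resolvent. This is
the case if $\Omega$ is smooth and pseudoconvex of finite D'Angelo type, for
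instance smooth and strongly pseudoconvex. For such $\Omega$ there are
$\alpha\in(0,1/2]$ and $C>0$, independent of $t$ and $k$, with
\begin{equation}\label{eq:rate}
0\le\lambda^{t,q}_k(\Omega)-\lambda^q_k(\Omega)
\le Ct\,(\lambda^q_k(\Omega))^{1/\alpha}.
\end{equation}
\end{thm}

In the finite type case $\lambda^q_k(\Omega)\ge\lambda^q_1(\Omega)>0$, so
\eqref{eq:rate} implies the bound
$Ctk(\lambda_k^q(\Omega))^{2([1/(2\alpha)]+1)}$ of \cite[Theorem~1.1]{FQZ}.
Our proof of Theorem~\ref{thm:t} streamlines theirs and rests on the same
classical facts. The main simplification concerns the second theorem.

\begin{thm}\label{thm:main}
Let $\Omega\subset\C^n$ be a bounded domain with a normalized defining
function $r$ of class $C^3$. There are constants $\delta,C>0$, depending only
on $r$, with the following property. If $\Omega_j$ is a bounded domain with a
normalized defining function $r_j$ of class $C^2$, and
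$\delta_j=\|r-r_j\|_{C^2(\ov\Omega\cup\ov\Omega_j)}<\delta$, then
\begin{equation}\label{eq:main}
\big|\lambda^{t,q}_k(\Omega_j)-\lambda^{t,q}_k(\Omega)\big|
\le\frac{Ck^{1/n}\delta_j}{\sqrt t}
\end{equation}
for all $k\in\N$, $0<t\le1$, and $1\le q\le n-1$.
\end{thm}

This contains \cite[Theorem~1.2]{FQZ}, where the bound is
$C_k\delta_j/t^{2^{n+3}-1}$, the domains are smooth and pseudoconvex, and the
$r_j$ are uniformly bounded in $C^\infty$. The proof there extends the
tangential part of a form and shifts its normal part in local frames. This
leaves an error on a thin boundary layer, which is controlled by pointwise
bounds for eigenforms and their gradients. Those bounds require Sobolev
estimates of high order with explicit dependence on $t$, and the argument has
to be repeated with the two domains interchanged.

We instead compose a form with a diffeomorphism
$\Phi\colon\ov\Omega_j\to\ov\Omega$ and multiply it by a matrix $A$ that
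repairs the boundary condition. Both are given by one-line formulas and are
$O(\delta_j)$-close to the identity in $C^1$. The result is a bijection of the
two form domains whose error involves only the $W^1$-norm. The term
$t\|\nabla u\|^2$ controls this error, and the min-max principle gives both
halves of \eqref{eq:main} at once.

Comparing spectra by a change of variables is a classical method; see
\cite{BBL} for scalar operators and \cite{LPZ} for the de Rham complex.
Families of $\dbar$-Neumann problems were studied on a fixed manifold by
Hamilton \cite{Hamilton} and by Greene and Krantz \cite{GK}, and a bundle
isomorphism relating two $\dbar$-Neumann boundary conditions appears in work
of Upadrashta \cite{Upadrashta}. The flow behind $\Phi$ is the usual one from
Morse theory \cite[\S3]{Milnor}. Our contribution is to observe that, for
$\Box^t_q$, an explicit form of this method makes regularity theory
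unnecessary.

Section~\ref{sec:prelim} fixes the notation. Theorem~\ref{thm:t} is proved in
Section~\ref{sec:er} and Theorem~\ref{thm:main} in Section~\ref{sec:deform};
these two sections are independent of each other. The value of a constant $C$
may change from line to line.

\section{Preliminaries}\label{sec:prelim}

Domains are connected, and the degree $q$ is usually dropped from the
notation. A \emph{normalized defining function} of $\Omega$ is a real function
$r\in C^2(\C^n)$ that is negative on $\Omega$, is positive off $\ov\Omega$,
and has $|\nabla r|=1$ on $\partial\Omega$. We take the forms $d\bar z_J$ to
be orthonormal, so that $4|\dbar r|^2=1$ on $\partial\Omega$. Gradients and
compositions act on forms coefficient by coefficient.

For a $(0,1)$-covector $a$, let $\iota_a$ be the adjoint of
$w\mapsto a\wedge w$. Then
\begin{equation}\label{eq:algebra}
\iota_a\iota_a=0,\qquad \iota_a(a\wedge w)+a\wedge\iota_aw=|a|^2w.
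\end{equation}
If $a\ne0$, the kernel of $\iota_a$ on $(0,q)$-covectors is the $q$th exterior
power of $a^\perp$, so its dimension is $\binom{n-1}{q}$.

Let $\Omega$ be bounded with $C^2$ boundary. The operators $\Box$ and $\Box^t$
are the self-adjoint operators on $L^2_{(0,q)}(\Omega)$ defined by the closed
quadratic forms
\begin{align*}
Q(u)&=\|\dbar u\|^2+\|\dbarstar u\|^2,
 &u&\in\Dom(Q)=\Dom(\dbar)\cap\Dom(\dbarstar),\\
Q^t(u)&=Q(u)+t\|\nabla u\|^2,
 &u&\in\dc(\Omega)=W^1_{(0,q)}(\Omega)\cap\Dom(\dbarstar).
\end{align*}
We put
\begin{equation}\label{eq:minmax}
\lambda^t_k(\Omega)=\inf_{\substack{L\subset\dc(\Omega)\\ \dim L=k}}\
\max_{u\in L\setminus\{0\}}\frac{Q^t(u)}{\|u\|^2},
\end{equation}
and define $\lambda_k(\Omega)$ in the same way from $Q$ and $\Dom(Q)$. When
the resolvent is compact, these numbers are the eigenvalues listed with
multiplicity. By Rellich's lemma this is always so for $\Box^t$.

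We use two standard density facts (see \cite[\S4.3]{CS}, in particular
Lemma~4.3.2 and its proof). Forms of class $C^1(\ov\Omega)$ are dense in
$\Dom(\dbar)$ for the graph norm, and $\dc(\Omega)$ is dense in $\Dom(Q)$ for
the norm $\|u\|_Q=(\|u\|^2+Q(u))^{1/2}$. If $\vartheta$ is the formal adjoint
of $\dbar$, then Green's formula reads
\[
\langle u,\dbar v\rangle=\langle\vartheta u,v\rangle
+\int_{\partial\Omega}\langle\iota_{\dbar r}u,v\rangle\,dS,
\qquad u\in W^1_{(0,q)}(\Omega),\quad v\in C^1_{(0,q-1)}(\ov\Omega).
\]
Together with the first density fact, it shows that
\begin{equation}\label{eq:bc}
\dc(\Omega)=\big\{u\in W^1_{(0,q)}(\Omega)\ \big|\
\iota_{\dbar r}u=0\text{ on }\partial\Omega\big\}
\end{equation}
in the sense of traces, and that $\dbarstar=\vartheta$ on this space. Both
$\dbar u$ and $\vartheta u$ are constant linear combinations of the entries of
$\nabla u$. Hence
\begin{equation}\label{eq:P}
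Q^t(u)=\|P_t\nabla u\|^2,\qquad\text{where}\quad
P_t\nabla u=(\dbar u,\vartheta u,\sqrt t\,\nabla u).
\end{equation}
The constant matrix $P_t$ is the same for all domains, and for $0<t\le1$ its
norm is bounded in terms of $n$.

\begin{lem}\label{lem:cube}
If $\Omega$ contains a cube $K$, then $\lambda^t_k(\Omega)\le Ck^{1/n}$ for
$0<t\le1$, where $C$ depends only on $n$ and $K$.
\end{lem}

\begin{proof}
Let $m=\lceil k^{1/(2n)}\rceil$ and cut $K$ into $m^{2n}\ge k$ equal cubes. In
the interiors of $k$ of them, place rescaled copies of one nonzero test form.
The supports are disjoint, so $\|\nabla u\|\le Cm\|u\|$ on the span of these
forms. Now apply \eqref{eq:P} and \eqref{eq:minmax}.
\end{proof}

\section{Spectral stability as the regularization is removed}\label{sec:er}

Theorem~\ref{thm:t} is the combination of the two theorems in this section.
For the finite type statements we quote the same classical results as
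\cite{FQZ}. Let $\Omega$ be smooth, bounded, and pseudoconvex of finite type,
and let $\|\cdot\|_s$ be the Sobolev norm of order $s$. Catlin's theorem
\cite{Catlin}, with H\"ormander's estimate $\|u\|^2\le CQ(u)$
\cite{Hormander}, gives an $\alpha\in(0,1/2]$ such that
\begin{equation}\label{eq:sub}
\|u\|_\alpha^2\le CQ(u),\qquad u\in\Dom(Q).
\end{equation}
Thus $\lambda_1(\Omega)>0$, and $\Box$ has compact resolvent by Rellich's
lemma. By the regularity theorem of Kohn and Nirenberg (\cite{KN}; see also
\cite{DK} and \cite[Chapter~3]{Straube}), \eqref{eq:sub} implies that
\begin{equation}\label{eq:gain}
\Box^{-1}\colon W^s_{(0,q)}(\Omega)\to W^{s+2\alpha}_{(0,q)}(\Omega)
\quad\text{is bounded for every }s\ge0.
\end{equation}
(Non-integer $s$ follow from integer $s$ by interpolation.)

\begin{thm}\label{thm:eig}
If $\Omega$ is bounded with $C^2$ boundary, then
$\lambda^t_k(\Omega)\to\lambda_k(\Omega)$ as $t\to0^+$. If $\Omega$ is also
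smooth and pseudoconvex of finite type, then \eqref{eq:rate} holds with the
$\alpha$ of \eqref{eq:sub}.
\end{thm}

\begin{proof}
For every $k$-dimensional $L\subset\dc(\Omega)$, the definitions give
\begin{equation}\label{eq:sandwich}
\lambda_k(\Omega)\le\lambda^t_k(\Omega)\le
\max_{u\in L,\,\|u\|=1}Q(u)+t\max_{u\in L,\,\|u\|=1}\|\nabla u\|^2.
\end{equation}
A basis of any $k$-dimensional subspace of $\Dom(Q)$ can be approximated in
$\|\cdot\|_Q$ by elements of $\dc(\Omega)$. So $L$ can be chosen to make the
first maximum as close to $\lambda_k(\Omega)$ as we wish, and the limit
follows.

In the finite type case, let $L$ be spanned by the first $k$ eigenforms of
$\Box$, and fix an integer $m$ with $\sigma=2m\alpha>1$. For $u\in L$ with
$\|u\|=1$, applying \eqref{eq:gain} $m$ times gives
$\|u\|_\sigma\le C\|\Box^mu\|\le C\lambda_k(\Omega)^m$. Therefore
$L\subset\dc(\Omega)$, and by interpolation
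\[
\|\nabla u\|^2\le C\|u\|_\sigma^{2/\sigma}\le C\lambda_k(\Omega)^{1/\alpha}.
\]
For this $L$ the first maximum in \eqref{eq:sandwich} is $\lambda_k(\Omega)$,
which proves \eqref{eq:rate}.
\end{proof}

The next theorem is an instance of the convergence theory for decreasing
quadratic forms (see \cite[Chapter~VIII, \S3]{Kato} and \cite{VV}). We give a
direct proof by the best approximation argument familiar from Galerkin
methods.

\begin{thm}\label{thm:res}
If $\Omega$ is bounded with $C^2$ boundary, then $\Box^t\to\Box$ in the strong
resolvent sense as $t\to0^+$. The convergence holds in the norm resolvent
sense if and only if $\Box$ has compact resolvent.
\end{thm}

\begin{proof}
Put $R=(\Box+I)^{-1}$ and $R_t=(\Box^t+I)^{-1}$. For $\zeta\in\C\setminus\R$,
the resolvents at $\zeta$ are $g(R)$ and $g(R_t)$, where
$g(x)=x/(1-(1+\zeta)x)$ is continuous on $[0,1]$. By polynomial approximation
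of $g$, it suffices to prove convergence of $R_t$ to $R$.

The form $R_tf$ minimizes $\|v\|_Q^2+t\|\nabla v\|^2-2\rea\langle f,v\rangle$
over $v\in\dc(\Omega)$. As $\langle f,v\rangle=\langle Rf,v\rangle_Q$, this
functional differs by a constant from $\|v-Rf\|_Q^2+t\|\nabla v\|^2$. Hence
\begin{equation}\label{eq:best}
\|R_tf-Rf\|^2\le\|v-Rf\|_Q^2+t\|\nabla v\|^2
\qquad\text{for all }v\in\dc(\Omega).
\end{equation}
Strong convergence follows from the density of $\dc(\Omega)$ in $\Dom(Q)$.

Suppose $R$ is compact. Since $\|Rf\|_Q^2=\langle f,Rf\rangle\le\|f\|\|Rf\|$,
the set $\{Rf\mid\|f\|\le1\}$ is totally bounded for $\|\cdot\|_Q$. For any
$\eta>0$ it is therefore covered by finitely many $\eta$-balls with centers
$v_i\in\dc(\Omega)$. Then \eqref{eq:best} gives
$\|R_t-R\|^2\le\eta^2+t\max_i\|\nabla v_i\|^2$, so $R_t\to R$ in norm.
Conversely, as noted in \cite{FQZ}, the resolvents of $\Box^t$ are compact,
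and so is any norm limit of them.
\end{proof}

\section{Spectral stability under perturbation of the domain}\label{sec:deform}

We now prove Theorem~\ref{thm:main}. In this section $0<t\le1$, and $\delta$
and all constants $C$ depend only on $r$. We decrease $\delta$ finitely many
times.

Fix a closed cube $K\subset\Omega$ and an open ball $B\supset\ov\Omega$. Take
$\eps>0$ so small that $r<-2\eps$ on $K$, $r>2\eps$ on $\partial B$, and
$\nabla r\ne0$ on the collar $U=\{z\in\ov B\mid|r(z)|\le2\eps\}$. Let $X$ be a
compactly supported real $C^2$ vector field on $\C^n$ that equals
$\nabla r/|\nabla r|^2$ on $U$ and vanishes on $K$. Let $\phi_s$ be its flow.
Along a trajectory, $r$ increases at unit speed inside $U$, and the trajectory
can leave $U$ only where $|r|=2\eps$. Consequently
\begin{equation}\label{eq:flow}
r(\phi_s(z))=r(z)+s\qquad\text{if }z\in B,\ |r(z)|\le\eps,\ |s|\le\eps.
\end{equation}

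Put $h=r_j-r$ and assume $\delta_j<\delta\le\eps$. Then $r_j<0$ on $K$, so
$K\subset\Omega_j$. Also $r=r_j-h<\eps$ on $\ov\Omega_j$, so this connected
set misses $\partial B$ and lies in $B$. Define
\[
\Phi(z)=\phi_{h(z)}(z).
\]

\begin{lem}\label{lem:Phi}
For small $\delta$, the map $\Phi$ is a $C^1$-diffeomorphism of $\ov\Omega_j$
onto $\ov\Omega$ that takes $\partial\Omega_j$ onto $\partial\Omega$, and
\begin{equation}\label{eq:Phi}
\|\Phi-\id\|_{C^1(\ov\Omega_j)}\le C\delta_j.
\end{equation}
\end{lem}

\begin{proof}
The flow is $C^2$ in $(s,z)$ and $\phi_0=\id$, so
$\|\phi_s-\id\|_{C^1(\ov B)}\le C|s|$ for $|s|\le\eps$. Since
$D\Phi=(D\phi_s)|_{s=h}+(X\circ\Phi)\otimes dh$, we get \eqref{eq:Phi}. In
particular $D\Phi$ is invertible on $\ov\Omega_j$ for small $\delta$.

By \eqref{eq:flow}, we have $r\circ\Phi=r+h=r_j$ on the open set
\[
V=\{z\in B\mid|r(z)|<\eps,\ |h(z)|<\eps\}.
\]
A point $z\in\ov\Omega_j\setminus V$ has $r(z)\le-\eps$, hence $r_j(z)<0$. By
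\eqref{eq:flow}, the trajectory through such a point cannot meet
$\partial\Omega$ at a time $|s|<\eps$, so $\Phi(z)\in\Omega$. It follows that
$\partial\Omega_j\subset V$, that $\Phi(\Omega_j)\subset\Omega$, and that
$\Phi(\partial\Omega_j)\subset\partial\Omega$.

The inverse function theorem and the identity $r\circ\Phi=r_j$ near
$\partial\Omega_j$ now show that $\Phi\colon\ov\Omega_j\to\ov\Omega$ is a
local diffeomorphism. The source is compact and the target is connected, so
$\Phi$ is a covering map. Each $\phi_s$ is injective and fixes $K$ pointwise,
so a point of $K$ is its own only preimage under $\Phi$. Thus the covering has
one sheet.
\end{proof}

If $u\in\dc(\Omega)$, then by \eqref{eq:bc} the form $u\circ\Phi$ is
annihilated on $\partial\Omega_j$ by $\iota_b$, whereas membership in
$\dc(\Omega_j)$ requires $\iota_a$. Here
\[
a=\dbar r_j,\qquad b=(\dbar r)\circ\Phi.
\]
To correct this, we define a matrix function $A$ on $\ov\Omega_j$ and an
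operator $T$ by
\[
Aw=w+4\,a\wedge\iota_{b-a}w,\qquad Tu=A(u\circ\Phi).
\]

\begin{lem}\label{lem:T}
For small $\delta$, the operator $T$ is a linear bijection of $\dc(\Omega)$
onto $\dc(\Omega_j)$, and for $u\in\dc(\Omega)$,
\begin{align}
\big|\,\|Tu\|_{\Omega_j}-\|u\|_\Omega\big|
 &\le C\delta_j\|u\|_\Omega,\label{eq:T0}\\
\big|Q^t_{\Omega_j}(Tu)^{1/2}-Q^t_\Omega(u)^{1/2}\big|
 &\le C\delta_j\big(\|u\|_\Omega+\|\nabla u\|_\Omega\big).\label{eq:T1}
\end{align}
\end{lem}

\begin{proof}
Write $b-a=\big((\dbar r)\circ\Phi-\dbar r\big)-\dbar h$. The first and second
derivatives of $r$ are Lipschitz on $\ov B$, so \eqref{eq:Phi} gives
$\|b-a\|_{C^1(\ov\Omega_j)}\le C\delta_j$. Since
$\|a\|_{C^1(\ov\Omega_j)}\le C$, we obtain
\begin{equation}\label{eq:A}
\|A-I\|_{C^1(\ov\Omega_j)}\le C\delta_j.
\end{equation}
For small $\delta$, the matrix $A$ therefore has a $C^1$ inverse, and $T$ maps
$W^1_{(0,q)}(\Omega)$ bijectively onto $W^1_{(0,q)}(\Omega_j)$.

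At a point of $\partial\Omega_j$ we have $4|a|^2=4|b|^2=1$. If $\iota_bw=0$
there, then \eqref{eq:algebra} gives
\[
Aw=w-4\,a\wedge\iota_aw=4\,\iota_a(a\wedge w)\in\ker\iota_a.
\]
As $A$ is invertible and the two kernels have the same dimension,
$A(\ker\iota_b)=\ker\iota_a$. By \eqref{eq:bc}, this means that
$T\dc(\Omega)=\dc(\Omega_j)$.

By \eqref{eq:Phi}, \eqref{eq:A}, and the chain rule, almost everywhere on
$\Omega_j$ we have
\begin{align*}
|Tu-u\circ\Phi|&\le C\delta_j\,|u|\circ\Phi,\\
|P_t\nabla(Tu)-(P_t\nabla u)\circ\Phi|
 &\le C\delta_j\,(|u|+|\nabla u|)\circ\Phi.
\end{align*}
The Jacobian of $\Phi$ is $1+O(\delta_j)$, so
$\big|\,\|f\circ\Phi\|_{\Omega_j}-\|f\|_\Omega\big|\le C\delta_j\|f\|_\Omega$
for every $f$ with coefficients in $L^2(\Omega)$. Taking $L^2$-norms in the
two pointwise inequalities and using \eqref{eq:P}, we get \eqref{eq:T0} and
\eqref{eq:T1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
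For nonzero forms, let
\[
\rho(u)=Q^t_\Omega(u)^{1/2}/\|u\|_\Omega,\qquad
\rho_j(v)=Q^t_{\Omega_j}(v)^{1/2}/\|v\|_{\Omega_j}.
\]
Let $u\in\dc(\Omega)$ with $\|u\|_\Omega=1$. For small $\delta$, \eqref{eq:T0}
gives $\|Tu\|_{\Omega_j}\ge1/2$. Moreover
$\sqrt t\,\|\nabla u\|_\Omega\le\rho(u)\le C\|\nabla u\|_\Omega$ by
\eqref{eq:P}. Lemma~\ref{lem:T} thus yields
\[
|\rho_j(Tu)-\rho(u)|\le C\delta_j\big(1+\|\nabla u\|_\Omega\big)
\le C\delta_j+\eta\,\rho(u),\qquad\text{where }\eta=C\delta_j/\sqrt t.
\]
The two ends of this inequality do not change when $u$ is rescaled.

Put $\mu=\lambda^t_k(\Omega)^{1/2}$ and $\mu_j=\lambda^t_k(\Omega_j)^{1/2}$.
These are the min-max values of $\rho$ and $\rho_j$. Since $T$ induces a
bijection between the $k$-dimensional subspaces of $\dc(\Omega)$ and those of
$\dc(\Omega_j)$, we conclude that
\[
(1-\eta)\mu-C\delta_j\le\mu_j\le(1+\eta)\mu+C\delta_j.
\]
(If $\eta>1$, the left inequality holds simply because $\mu_j\ge0$.) Both
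domains contain $K$, so $\mu,\mu_j\le Ck^{1/(2n)}$ by Lemma~\ref{lem:cube}.
Therefore
\[
\big|\lambda^t_k(\Omega_j)-\lambda^t_k(\Omega)\big|
=|\mu_j-\mu|\,(\mu_j+\mu)
\le(C\delta_j+\eta\mu)(\mu_j+\mu)
\le\frac{Ck^{1/n}\delta_j}{\sqrt t}.\qedhere
\]
\end{proof}

\end{document}
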